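# Round first, quantify later: a short proof of δ-decidability over the reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Avigad and Clarke proved that bounded first-order sentences over the reals, with arbitrary computable functions, are δ-decidable. We give a self-contained one-page proof. We let the quantifiers range over binary expansions and round each atom to a truth value before treating any quantifier. What remains is a Boolean program that always halts. By König's lemma it reads a bounded number of bits, so all the quantifiers become finite at once. The proof needs no modulus of continuity, no computability of maxima, no effectively open sets, and no error estimate across a quantifier.

## 1. The theorem

We use the setting of [1].

A *name* of a real number $a$ is a sequence $(a_j)_{j\ge0}$ of dyadic rationals with $|a_j-a|<2^{-j}$. A real function is *computable* if an oracle machine, given $j$ and access to any names of its arguments, outputs a dyadic rational at distance less than $2^{-j}$ from its value. Constants are functions with no arguments.

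Let $\mathcal F$ be any collection of computable functions, each symbol given with its machine. Terms are built from variables and symbols of $\mathcal F$. The outputs of a machine for $j=0,1,\dots$ form a name, so a term can be evaluated by running the machines as subroutines of one another.

A *bounded sentence* has the form

$$\varphi\;=\;Q_1x_1\in[u_1,v_1]\;\cdots\;Q_nx_n\in[u_n,v_n]\;\;\psi(x_1,\dots,x_n).$$

Here each $Q_i$ is $\exists$ or $\forall$, and $u_i,v_i$ are terms in $x_1,\dots,x_{i-1}$. The matrix $\psi$ is built with $\wedge$ and $\vee$ from atoms $t>0$ and $t\ge0$. Negation and equality are abbreviations. As in [1, §6], $[u,v]$ means $[v,u]$ when $v<u$. Partial functions are allowed, provided the terms are defined at all points admitted by the bounds.

The *δ-strengthenings* $\psi^{+\delta}$ and $\varphi^{+\delta}$ replace the atoms $t>0$ and $t\ge0$ by $t>\delta$ and $t\ge\delta$. The bounds are unchanged.

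**Theorem** (Gao–Avigad–Clarke [1, Theorem 5.1]). *There is an algorithm which, given a bounded sentence $\varphi$ and a rational $\delta>0$, correctly returns one of the answers "$\varphi$ is true" and "$\varphi^{+\delta}$ is false".*

## 2. Previous proofs and what is new

I know of three routes to the full theorem.

**Maxima and minima.** The original proof [1] translates $\varphi$ into a term with nested maxima and minima. It relates the sign of that term to strict and non-strict variants of $\varphi$, and then approximates the term. The difficulty lies in a cited result: maximization over an interval, with parameters, preserves computability [3, 4].

**Grids.** One can compute a uniform modulus of continuity for the terms [3, 4], choose a fine grid, and show that restricting the variables to the grid causes only a small error. The existential case is treated this way in [2]. After rescaling the bounds, the argument extends to alternating quantifiers. This is the most elementary earlier route I know. Its difficulty lies in the theorem that the modulus is computable.

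**Open sets.** An approximate comparison can be represented by a pair of overlapping, effectively open sets. One then shows that such pairs are closed under quantification over compact overt spaces, and that closed intervals are such spaces. Sherman, Sciarappa, Chlipala and Carbin [5] develop this logic of approximate decisions, building on constructive topology such as Taylor's [6].

There are also procedures for restricted settings. Ratschan [7] uses interval methods for numerically stable inputs. Brauße, Korovin, Korovina and Müller [8] treat existential sentences without computing a uniform modulus. Platzer and Qian [9] treat differentially-defined functions by polynomial approximation and quantifier elimination.

**What is new.** The contribution is a direct reduction of the whole δ-decision problem to the *exact* truth of one quantified Boolean statement. From $\varphi$ and $\delta$ we write down an always-halting Boolean program $B$ on bit sequences such that

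$$\varphi^{+\delta}\;\Longrightarrow\;Q_1w_1\cdots Q_nw_n\,B(w_1,\dots,w_n)\;\Longrightarrow\;\varphi .$$

This makes the analytic theorems behind all three routes unnecessary. Section 4 gives the comparison. To my knowledge the theorem has not been proved this way before.

The individual tools are old. That total predicates on bit sequences can be quantified effectively is a computational form of Brouwer's fan theorem; see Berger [10] and Escardó [11]. Simpson [12] and Ambridge [13] apply search over digit sequences to real maximization and related problems. Approximate comparison is standard in constructive analysis, and rescaling to $[0,1]$ appears in [1, §7]. The proof below uses no result from these works.

## 3. The proof

Let $\Omega$ be the set of infinite bit sequences. Write $w=(w_1,\dots,w_n)\in\Omega^n$, and abbreviate $Q_1w_1\in\Omega\cdots Q_nw_n\in\Omega$ by $\mathbf Qw$.

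**Step 1: quantify over bits.** Let $s_i\in[0,1]$ be the number with binary expansion $0.w_i$. Define $x(w)=(x_1,\dots,x_n)$ successively by

$$x_i=(1-s_i)\,u_i+s_i\,v_i,$$

where $u_i,v_i$ are evaluated at $x_1,\dots,x_{i-1}$. With $w_1,\dots,w_{i-1}$ fixed, $x_i$ ranges over exactly $[u_i,v_i]$ as $w_i$ ranges over $\Omega$. Hence

$$\varphi\iff\mathbf Qw\;\psi(x(w)),\qquad\quad \varphi^{+\delta}\iff\mathbf Qw\;\psi^{+\delta}(x(w)).\tag{1}$$

A machine reading $w$ can compute names of $x_1,\dots,x_n$ in turn. Indeed, names of the earlier variables give names $(a_j),(b_j)$ of $u_i,v_i$. If $c_j$ is the value of the first $j$ bits of $0.w_i$, then $(1-c_j)a_j+c_jb_j$ differs from $x_i$ by at most

$$2^{-j}|v_i-u_i|+2^{-j}\;<\;2^{-j}\bigl(|b_0-a_0|+3\bigr),$$

and the machine can choose $j$ to make this as small as required. It can therefore approximate $t(x(w))$ to any precision, for each term $t$ of $\psi$.

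**Step 2: round the atoms.** From $\varphi$ and $\delta$, construct the following deterministic Turing machine $B$, with $w_1,\dots,w_n$ on $n$ input tapes.

> For each atom $t>0$ or $t\ge0$ of $\psi$, compute a rational $r$ with $|r-t(x(w))|<\delta/2$. Declare the atom true if $r>\delta/2$, and false otherwise. Output the resulting truth value of $\psi$.

This machine halts on every $w\in\Omega^n$. For each atom,

$$t(x(w))\ge\delta\;\Longrightarrow\;r>\delta/2\;\Longrightarrow\;t(x(w))>0.$$

So an atom is declared true whenever its strengthening holds, and only when the atom itself holds. The operations $\wedge,\vee,\exists,\forall$ all preserve implications. With (1), this gives

$$\varphi^{+\delta}\;\Longrightarrow\;\mathbf Qw\;B(w)\;\Longrightarrow\;\varphi.\tag{2}$$

**Step 3: decide the middle statement.** In $N$ steps, $B$ reads at most the first $N$ bits of each tape. Call an $n$-tuple of $N$-bit words *unfinished* if $B$, started on it, does not halt within $N$ steps. This can be checked by simulation.

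There are only finitely many unfinished tuples. Otherwise, start with the tuple of empty words and repeatedly append one bit to each word, always choosing a tuple that still has infinitely many unfinished extensions. One of the $2^n$ choices always works. Every tuple chosen is unfinished, since it has an unfinished extension. In the limit we obtain an input on which $B$ never halts, a contradiction. (This is König's argument.)

Try $N=1,2,\dots$ until no tuple of $N$-bit words is unfinished. Then $B(w)$ depends only on the first $N$ bits of each $w_i$. So $\mathbf Qw\,B(w)$ is equivalent to the finite statement

$$Q_1\sigma_1\in\{0,1\}^N\;\cdots\;Q_n\sigma_n\in\{0,1\}^N\;\;B(\sigma_1,\dots,\sigma_n).\tag{3}$$

Evaluate (3) by enumeration. If it holds, answer "$\varphi$ is true". Otherwise answer "$\varphi^{+\delta}$ is false". By (2), the answer is correct. ∎

## 4. Why this is simpler

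A computable map from a real interval to $\{\text{true},\text{false}\}$ must be constant. So as long as the variables range over real numbers, the atoms cannot be rounded to truth values. The earlier routes instead carry real values, error bounds or pairs of open sets through the quantifiers. Each must prove that this structure survives.

On bit sequences the obstacle disappears. The machine $B$ may give different answers on $0.0111\ldots$ and $0.1000\ldots$, although they denote the same number. This is harmless, because Step 2 holds for each sequence separately. We never compare the values of a term at two different points. The changes of domain in Steps 1 and 3 are exact equivalences, and $\exists$ and $\forall$ are treated identically.

Once their citations are unfolded, all the routes evaluate terms, make approximate comparisons, and use compactness. They differ in what else they need.

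| Route | Additional work |
|---|---|
| Maxima and minima | An extended term language; the translation lemma, with strict and non-strict variants; computability of maxima with parameters |
| Grids | Turning information about a machine's runs into a metric modulus of continuity; bounding the grid error through the quantifiers |
| Open sets | Effective openness of comparisons; separate closure theorems for $\exists$ and $\forall$, with parameters; checking that the two open sets still cover |
| This paper | None |

In particular, Step 3 does not reprove the modulus theorem. That theorem needs a compactness argument like Step 3 and also an argument relating nearby reals to shared input data. The grid proof must then still control the effect of moving each variable to the grid. Both of these further steps are absent here.

## 5. Complements

Nothing in this section is needed for the proof.

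### 5.1 The dual form

Replace the threshold $\delta/2$ in $B$ by $-\delta/2$. Then $t\ge0\Rightarrow r>-\delta/2\Rightarrow t>-\delta$. The same proof now returns either "$\varphi$ is false" or "$\varphi^{-\delta}$ is true", where $\varphi^{-\delta}$ has $-\delta$ in place of $0$ in the atoms. This is the dual statement of [1, §5].

### 5.2 The complexity bound

The upper bound of [1, §7] assumes that the rescaled terms lie uniformly in a given complexity class. We make the uniformity explicit and represent the class by an oracle $A$. The rational $\delta$ is written in binary.

**Corollary.** *Let $S$ be a class of bounded sentences. Suppose one deterministic machine with oracle $A$, given $\varphi\in S$, the term $t$ of one of its atoms, $p\in\mathbb N$ and tapes $w$, approximates $t(x(w))$ to within $2^{-p}$ in time polynomial in $|\varphi|+p$. Then the δ-decision problem for the $\Sigma_k$-sentences of $S$ is solved by a language in $(\Sigma_k^{\mathsf P})^A$. If $A\in\mathsf{PSPACE}$, the problem for all of $S$ is solved in $\mathsf{PSPACE}$.*

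*Proof.* Use this machine inside $B$, with the least $p$ such that $2^{-p}<\delta/2$. Then $B$ runs in time $N$ polynomial in the length of $(\varphi,\delta)$, so no search for $N$ is needed. Clock $B$ at $N$ steps on all inputs. Statement (3) now has $k$ alternating blocks of quantifiers over polynomially many bits, followed by a $\mathsf P^A$ predicate. This is the defining form of $(\Sigma_k^{\mathsf P})^A$. If $A\in\mathsf{PSPACE}$, depth-first evaluation of (3) takes polynomial space for any quantifier prefix. ∎

### 5.3 The two conventions are necessary

Symbols must come with machines, as is implicit in [1] and automatic for finite $\mathcal F$. Otherwise, take constants $c_e=1$ if Turing machine $e$ halts and $c_e=-1$ if it does not. Each constant is computable, but δ-deciding $c_e>0$ with $\delta=1/2$ would solve the halting problem.

Reversed intervals cannot be read as empty while the bounds stay unperturbed. Let $a_e=2^{-s}$ if machine $e$ halts at step $s$, and $a_e=0$ if it never halts. These reals are computable uniformly in $e$. Under the empty reading, the sentence $\exists x\in[a_e,0]\;(1>0)$ and its $\tfrac12$-strengthening would both hold exactly when machine $e$ never halts.

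### 5.4 Compactness cannot be dropped

Steps 1 and 2 remain valid over the computable reals and the computable bit sequences. König's argument does not, and the theorem itself fails there. We show this using the classical singular cover of Kreisel and Lacombe [14].

**Proposition.** *Suppose quantifiers range over computable reals, and machines need only work on names of computable reals. Then no algorithm δ-decides all sentences $\exists x\in[0,1]\;f(x)>0$, even for $\delta=1/2$.*

*Proof.* For $e\ge0$, whenever machine $e$ on input $e+3$ outputs a dyadic rational, list the open interval of radius $2^{-e-3}$ around it. This gives a computable list $J_0,J_1,\dots$ that covers every computable real and has total length at most $1/2$.

Put $U_s=J_0\cup\dots\cup J_s$. Compute a rational $q_s\in[0,1]$ outside the closure of $U_s$, and set

$$g_s(x)=\frac{2\,\operatorname{dist}(x,U_s)}{\operatorname{dist}(q_s,U_s)}-1.$$

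Let $f_e=g_s$ if machine $e$ halts on empty input at step $s$, and let $f_e=-1$ if it never halts.

To evaluate $f_e$ at a computable $x$, search for an $m$ with $x\in J_m$, and run machine $e$ for $m$ steps. If it halts at a step $s\le m$, evaluate $g_s(x)$. Otherwise output $-1$, which is correct because $g_s(x)=-1$ for all $s\ge m$.

If machine $e$ halts at step $s$, then $f_e(q_s)=1$, so the strengthened sentence is true. If it never halts, the sentence itself is false. A δ-decision algorithm would therefore solve the halting problem. ∎

So every proof must use some property of the reals that fails for the computable reals. Ours does so once, in the second paragraph of Step 3.
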